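\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[top=2.65cm, bottom=2.65cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\down}{^{\downarrow}}

\title[Finite type invariants of long virtual knots]{Active sites and the number of finite type\\ invariants of long virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Virtual knot; Finite type invariant; Arrow diagram; Weak ascent sequence; Enumeration.}

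\begin{document}

\begin{abstract}
We prove that long virtual knots have $n!\,e^{o(n)}$ linearly independent
finite type invariants of order $n$, in the sense of Goussarov, Polyak and
Viro, and that the same estimate holds for their weight systems. For the lower
bound we attach an invariant to almost every permutation that avoids two
bivincular patterns. For the upper bound we encode a spanning set of arrow
diagrams by its active sites, using restricted growth functions, which form a subclass of the weak ascent sequences of
B\'enyi, Claesson and Dukes.
\end{abstract}

\maketitle

\section{Introduction}

Ascent sequences~\cite{BMCDK} have an application to knot theory that is older
than their definition. They are in bijection with the matchings that
Stoimenow~\cite{Stoimenow} used to span the space of chord diagrams. Zagier's
count of those matchings~\cite{Zagier} bounds the number of Vassiliev
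invariants of order $n$ by $O(\sqrt n\,(6/\pi^2)^n n!)$, while Dasbach's lower
bound~\cite{Dasbach} has the form $e^{c\sqrt n}$. The true rate of growth is a
well-known open problem~\cite[\S14.5]{CDM}. Here we solve the corresponding
problem for long virtual knots, up to a subexponential factor.

A \emph{Gauss diagram} $D$ is an oriented line together with $|D|$ signed
arrows whose ends are distinct points of the line. Each arrow records a
crossing, with its tail at the overpass and its head at the underpass. A
\emph{long virtual knot} is a Gauss diagram taken up to Reidemeister moves. If
$S$ is a set of arrows of $D$, then $D_S$ is the diagram in which only those
arrows are kept.

\begin{definition}[\cite{GPV}]
For a rational valued invariant $\nu$ of long virtual knots, put
\[
\hat\nu(D)=\sum_{S}(-1)^{|D|-|S|}\,\nu(D_S),
\qquad\text{so that}\qquad
\nu(D)=\sum_S\hat\nu(D_S).
\]
The invariant has \emph{order at most $n$} if $\hat\nu(D)=0$ whenever $|D|>n$.
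Let $\V_n$ be the space of such invariants and let $v_n=\dim\V_n/\V_{n-1}$.
\end{definition}

An \emph{arrow diagram} is a Gauss diagram without signs. Fix such a diagram
and three disjoint intervals $1,2,3$ of the line, in any order, that contain no
ends of arrows. We write $r_{ij}$ for an additional arrow from interval $i$ to
interval $j$. In a product, the order of the factors gives the order of their
ends within a shared interval. Let $\A_n$ be the rational vector space spanned
by the arrow diagrams with $n$ arrows, modulo the six-term relations
\begin{equation}\label{6T}
Y(i,j,k):=[r_{ij},r_{ik}]+[r_{ij},r_{jk}]+[r_{ik},r_{jk}]=0,
\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
If $\nu\in\V_n$, then the values of $\hat\nu$ on diagrams with $n$ positive
arrows define a linear functional on $\A_n$, the \emph{weight system} of $\nu$,
and it is zero only if $\nu\in\V_{n-1}$~\cite{GPV,Polyak,BHLR}. Hence
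$v_n\le a_n$, where $a_n=\dim\A_n$.

Bar-Natan, Halacheva, Leung and Roukema~\cite{BHLR} computed these dimensions
for $n\le5$; see Table~\ref{small}. To our knowledge, neither sequence had been
determined up to a factor $e^{o(n)}$. There are $(2n)!/n!=4^{n+o(n)}n!$ arrow
diagrams, and Chu's work on flat virtual knots~\cite{Chu} gives a factorial
lower bound for $a_n$. Our main result is the following.

\begin{table}[!ht]
\[
\def\arraystretch{1.2}
\begin{array}{c@{\qquad}rrrrr}\hline
n&1&2&3&4&5\\ \hline
v_n&0&2&7&42&246\\
a_n&2&7&27&139&813\\
n!&1&2&6&24&120\\ \hline
\end{array}
\]
\caption{The dimensions computed in \cite{BHLR}.\label{small}}
\end{table}

\begin{theorem}\label{main}
As $n\to\infty$,
\[
\bigl(e^{-2}+o(1)\bigr)\,n!\;\le\; v_n\;\le\; a_n\;\le\;
n!\,\exp\bigl((2+o(1))\,n^{64/65}\bigr).
\]
In particular, $(v_n/n!)^{1/n}\to1$ and $(a_n/n!)^{1/n}\to1$.
\end{theorem}

The encoding in our upper bound resembles that of B\'enyi, Claesson and Dukes~\cite{BCD}. They
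encode an object by the labels of the active sites used in its construction,
and they show that the rule for creating a new site can be changed. Creating
one at every weak ascent, instead of every ascent, gives weak ascent sequences.
They also store a whole run of such a sequence as one column of a matrix, since
the order within the run carries no information. We
create a site only at a new maximum. What makes this
possible is that a whole cycle of a cubic graph behaves like a run: the order
of its attachments can be forgotten. Remark~\ref{whynot} explains why ordinary
ascent sequences would be too numerous for our purpose.

Several other ingredients have appeared before. Moving tails in front of heads
is the normal ordering of Enriquez~\cite{Enriquez}. Its knot-theoretic form is
due to Chu~\cite{Chu}, who classified flat long virtual knots by signed
permutations, and it was developed by Bar-Natan, Dancso and van der
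Veen~\cite{BDV}. We reprove the part of Chu's classification that we need. The
passage from chords to cubic graphs is Bar-Natan's~\cite{BN}, and the
replacement of a chord by a sum of two arrows appears in~\cite{Polyak}. That
the legs of a cycle commute modulo shorter cycles is the diagrammatic
Poincar\'e--Birkhoff--Witt argument; see \cite{BN,GN}.

We prove the lower bound in Section~\ref{kings}. In Section~\ref{sorted} we
split arrow diagrams into chords and arrows, and count the arrangements of the
arrows. The chords are turned into cubic graphs in Section~\ref{cubic}, and
these are encoded and counted in Section~\ref{records}.
Figure~\ref{summary} shows how the objects are related.

\begin{figure}[!ht]
\[
\def\arraystretch{1.7}
\begin{array}{ccccc}
\boxed{\text{king permutations}}&\xrightarrow{\ \S\ref{kings}\ }&
\boxed{\V_n/\V_{n-1}}&\hookrightarrow&\boxed{\A_n^*}\\
\boxed{\text{record sequences}}&\xrightarrow{\ \S\S\ref{cubic},\,\ref{records}\ }&
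\boxed{\text{sorted diagrams}}&\xrightarrow{\ \S\ref{sorted}\ }&\boxed{\A_n}
\end{array}
\]
\caption{The top row gives independent invariants and the bottom row gives a
spanning set.\label{summary}}
\end{figure}

\section{King permutations}\label{kings}

A permutation $\sigma=\sigma_1\dots\sigma_n$ is a \emph{king permutation} if
$|\sigma_{i+1}-\sigma_i|\ne1$ for all $i$. Equivalently, it avoids the
bivincular patterns $12$ and $21$ in which both the positions and the values
are adjacent. There are $(e^{-2}+o(1))\,n!$ king
permutations~\cite{Wolfowitz}. Let $\K_n$ consist of those with $\sigma_n\ne1$.
This excludes at most $(n-1)!$ of them, so
\begin{equation}\label{kingcount}
|\K_n|=\bigl(e^{-2}+o(1)\bigr)\,n!.
\end{equation}
For instance, $\K_4=\{2413,3142\}$. We shall construct an invariant
$\nu_\sigma$ for every $\sigma\in\K_n$.

An arrow is \emph{forward} if its tail precedes its head, and a diagram is
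forward if all its arrows are. Given a Gauss diagram $D$, we obtain a forward
diagram $D\down$ by reversing every arrow that is not forward and changing its
sign.

Consider a generic immersed arc in a compact oriented surface, meeting the
boundary only at its two endpoints. Its \emph{diagram} has one arrow for each
double point, directed from the first passage to the second and signed by the
orientation of the two tangent vectors. Every forward diagram arises in this
way, by thickening its underlying graph. Call two forward diagrams
\emph{homotopic} if they are the diagrams of two arcs in one surface that are
homotopic relative to their endpoints. If $D$ and $E$ differ by a Reidemeister
move, then $D\down$ and $E\down$ are homotopic, because the move can be drawn
in a disc and the rest of the diagram thickened around it (see \cite{CKS}).

\begin{definition}
A \emph{permutation diagram} is a Gauss diagram in which all tails precede all
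heads. Its \emph{pattern} is the permutation $\pi$ for which the $i$th tail is
joined to the $\pi_i$th head. For a permutation diagram $P$, let
$\langle\sigma,P\rangle$ be the sum, over all $S$ such that $P_S$ has pattern
$\sigma$, of the product of the signs in $S$.
\end{definition}

\begin{lemma}\label{homotopic}
If $\sigma\in\K_n$ and the permutation diagrams $P$ and $P'$ are homotopic,
then $\langle\sigma,P\rangle=\langle\sigma,P'\rangle$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\gamma'$ be homotopic arcs in a surface $\Sigma$ with
diagrams $P$ and $P'$. Cut each arc between its last tail and its first head.
This gives $\gamma=\alpha\beta$ and $\gamma'=\alpha'\beta'$, where all four
pieces are embedded arcs with one end on $\partial\Sigma$. Two embedded arcs
that run from the same boundary point into the interior are related by an
ambient isotopy fixing $\partial\Sigma$, since each can be shrunk along itself
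into a collar. We may therefore assume that $\beta'=\beta$. Then $\alpha$ and
$\alpha'$ end at the same point $m$ and are homotopic relative to their
endpoints.

For the same reason there is an ambient isotopy $h_t$, fixing $\partial\Sigma$,
with $h_0=\mathrm{id}$ and $h_1(\alpha)=\alpha'$. The arc $\alpha'$ is
homotopic to $\alpha$ followed by the loop $t\mapsto h_t(m)$, so this loop is
contractible. Evaluation at $m$ is a fibration from the group of
diffeomorphisms fixing $\partial\Sigma$ to the interior of $\Sigma$
\cite[\S4.2]{FM}. Lifting a contraction of the loop, we may assume that
$h_t(m)=m$ for all $t$. Thus $\alpha$ is isotopic to $\alpha'$ through embedded
arcs with fixed endpoints.

During a generic isotopy of this kind, the intersections with $\beta$ change in
only two ways.

\emph{Case 1.} The arcs become tangent at an interior point. Two arrows with
adjacent tails, adjacent heads and opposite signs are created or removed. No
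occurrence of $\sigma$ contains both, since $\sigma$ is a king permutation. The
occurrences that contain exactly one of them cancel in pairs.

\emph{Case 2.} The arcs leave $m$ in the same direction. An arrow joining the
last tail to the first head is created or removed. It belongs to no occurrence
of $\sigma$, since $\sigma_n\ne1$.

In both cases $\langle\sigma,\cdot\rangle$ is unchanged.
\end{proof}

Next we turn any forward diagram into a permutation diagram. Call a tail
\emph{late} if some head precedes it. The \emph{complexity} of a forward
diagram is the pair $(b,h)$, where $b$ is the number of late tails and $h$ is
the number of heads before the first late tail, with $h=0$ if $b=0$. We order
complexities lexicographically. Deleting arrows does not increase the
complexity, and $b=0$ characterises permutation diagrams.

\begin{definition}\label{glide}
Let $D$ be a forward diagram with $b>0$. Let $y$ be the arrow with the first
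late tail, and $x$ the arrow whose head immediately precedes that tail. On an
arc with diagram $D$, the crossings $x$ and $y$ are consecutive along one
strand. Push a thin finger of the other strand through $x$ along this strand,
until it has passed $y$. The diagram $G$ of the new arc is the \emph{glide} of
$D$.
\end{definition}

The finger creates two crossings $z$ and $z'$ of opposite signs. With tails in
lower case and heads in upper case, the glide is
\[
\cdots x\cdots X\,y\cdots Y\cdots
\quad\longmapsto\quad
\cdots z\,x\,z'\cdots y\,X\cdots Z\,Y\,Z'\cdots,
\]
possibly with $Z$ and $Z'$ interchanged. The signs of $x$ and $y$ determine the
local picture, so $G$ depends only on $D$. The tail of $x$ is not late, and
neither are the two new tails. The tail of $y$ has one head fewer before it.
Hence $G$ has smaller complexity than $D$.

Repeated gliding therefore ends in a permutation diagram $P(D)$. For any arc
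with diagram $D$, the diagram $P(D)$ belongs to a homotopic arc in the same
surface. For $\sigma\in\K_n$ and any Gauss diagram $D$, define
\[
\nu_\sigma(D)=\bigl\langle\sigma,P(D\down)\bigr\rangle.
\]
By Lemma~\ref{homotopic}, $\nu_\sigma$ takes equal values on homotopic forward
diagrams. It is therefore an invariant of long virtual knots.

\begin{theorem}\label{lower}
The invariants $\nu_\sigma$, for $\sigma\in\K_n$, lie in $\V_n$ and are
linearly independent modulo $\V_{n-1}$. Hence $v_n\ge|\K_n|$.
\end{theorem}

\begin{proof}
Write $\nu=\nu_\sigma$. If $D$ is a permutation diagram, then so is every
$D_S$. In that case $\hat\nu(D)$ is the product of the signs if $D$ has pattern
$\sigma$, and is $0$ otherwise. This will give the independence once we know
that $\nu\in\V_n$.

Since $\hat\nu(D)=\hat\nu(D\down)$, it remains to show that $\hat\nu(D)=0$ for
forward diagrams with $|D|>n$. We use induction on the complexity, and have
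just dealt with $b=0$. Let $G$ be the glide of $D$. For a set $S$ of arrows of
$D$, put $S^+=S\cup\{z,z'\}$ if $x,y\in S$, and $S^+=S$ otherwise. In the first
case $D_S$ and $G_{S^+}$ differ by the same finger move as $D$ and $G$. In the
second case they are equal. Thus
\[
\nu(D_S)=\nu(G_{S^+})=\sum_{U\subseteq S^+}\hat\nu(G_U).
\]
Let $R$ be the set of arrows of $D$ other than $x$ and $y$. M\"obius inversion
gives
\begin{equation}\label{mobius}
\hat\nu(D)=\sum_T\hat\nu(G_{R\cup T}),
\end{equation}
where $T$ runs over the subsets of $\{x,y,z,z'\}$ that contain $\{x,y\}$ or
meet $\{z,z'\}$.

For each $R'\subseteq R$, the diagrams $G_{R'}$ and $G_{R'\cup\{z,z'\}}$ differ
by a second Reidemeister move. Inverting with respect to $R'$, we find that the
terms of \eqref{mobius} with $T=\{z\}$, $\{z'\}$ and $\{z,z'\}$ add up to zero.
Every other term has $|T|\ge2$. Its diagram has more than $n$ arrows and
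smaller complexity than $D$, so it vanishes by induction.
\end{proof}

\section{A class of sorted arrow diagrams}\label{sorted}

We turn to the upper bound. A \emph{chord} is the sum $t_{ij}=r_{ij}+r_{ji}$ of
the two arrows joining two given points. A \emph{mixed diagram} consists of
chords and arrows, and represents an element of $\A_n$ if there are $n$ of them
in total. Let $\A_n^s$ be the span of the mixed diagrams with at least $s$
chords, so that
\[
\A_n=\A_n^0\supseteq\A_n^1\supseteq\dots\supseteq\A_n^{n+1}=0.
\]
In the quotient $\A_n^s/\A_n^{s+1}$, reversing an arrow changes the sign of a
diagram.

\begin{lemma}\label{slide}
Let $t$ be a chord with ends in the intervals $1$ and $2$, and let $p$ be an
end of another chord or arrow. Write $p_i$ for this end placed in interval $i$.
Then, in $\A_n$,
\begin{equation}\label{sliding}
(p_1+p_2)\,t=t\,(p_1+p_2).
\end{equation}
\end{lemma}

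\begin{proof}
Let the other end of the chord or arrow lie in interval $3$. From \eqref{6T},
\[
[r_{31}+r_{32},t_{12}]=Y(3,1,2)+Y(3,2,1),\qquad
[t_{12},r_{13}+r_{23}]=Y(1,2,3)+Y(2,1,3).
\]
These prove the claim for a head and for a tail. Adding the two cases proves it
for the end of a chord.
\end{proof}

The ends of $s$ chords cut the line into $2s+1$ segments. Call a segment
\emph{open} unless it begins at the right end of a chord. There are $s+1$ open
segments.

\begin{definition}
A mixed diagram is \emph{sorted} if its arrows are forward, their ends lie in
open segments, and within each segment all tails precede all heads.
\end{definition}

\begin{lemma}\label{sorting}
Modulo $\A_n^{s+1}$, a mixed diagram with $s$ chords is a linear combination of
sorted diagrams with the same chord diagram.
\end{lemma}

\begin{proof}
Suppose that an end $p$ of an arrow immediately follows the right end of a
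chord. Then \eqref{sliding} replaces the diagram by three others, in each of
which $p$ lies in an earlier segment. Repeating this moves all ends of arrows
into open segments. We then reverse the arrows that are not forward.

Suppose now that a head is immediately followed by a tail in the same segment.
The two arrows form a product $r_{ij}r_{jk}$, where the intervals $i,j,k$ occur
in this order along the line. By \eqref{6T},
\[
r_{ij}r_{jk}=r_{jk}r_{ij}-[r_{ij},r_{ik}]-[r_{ik},r_{jk}].
\]
In the five new diagrams the arrows are still forward and still end in open
segments. Each is obtained by moving the tail to the left or the head to the
right, past the other one. The number of pairs consisting of a head and a later
tail therefore decreases, and the process terminates.
\end{proof}

Let $c(m,k)$ denote the unsigned Stirling numbers of the first kind.

\begin{proposition}\label{stirling}
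For a fixed chord diagram with $s$ chords, there are $c(n+1,s+1)$ sorted
diagrams with $n-s$ arrows.
\end{proposition}

\begin{proof}
Let $F(N,k)$ be the number of sorted arrangements of $N$ forward arrows on $k$
segments. An \emph{active site} of an arrangement is a position at which a new
tail can be inserted without having a head before it in the same segment. A
segment with $a$ tails has $a+1$ active sites.

There are $F(N,k-1)$ arrangements whose last segment is empty. In any other
arrangement the last segment ends with a head. Deleting the arrow with that
head leaves a sorted arrangement of $N-1$ arrows, and the deleted tail may have
occupied any of its $N-1+k$ active sites. Hence
\[
F(N,k)=F(N,k-1)+(N+k-1)F(N-1,k),
\]
with $F(0,k)=1$ and $F(N,0)=0$ for $N>0$. The numbers $c(N+k,k)$ satisfy the
same recurrence and initial conditions. Take $N=n-s$ and $k=s+1$.
\end{proof}

\begin{example}
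For $s=0$ the sorted diagrams are the $c(n+1,1)=n!$ unsigned permutation
diagrams. With one chord and one arrow there are $c(3,2)=3$: the arrow lies
before the chord, lies under it, or points from the first of these segments to
the second.
\end{example}

\section{A class of cubic graphs}\label{cubic}

It remains to show that few chord diagrams are needed. Throughout this section
we fix $s$, put $N=n-s$, and fix a linear functional $f$ on
$\A_n^s/\A_n^{s+1}$.

\begin{definition}
Consider finite graphs, with loops and multiple edges allowed, that have three
kinds of vertices:
\begin{enumerate}
\item[(a)] \emph{feet}, which have degree one and are distinct points of the
line;
\item[(b)] \emph{beads}, which have degree one and lie off the line;
\item[(c)] \emph{nodes}, which have degree three and carry a cyclic order of
their half-edges.
\end{enumerate}
Every component is required to contain a foot. A \emph{core} is such a graph
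with $2s$ vertices and no beads. A \emph{beaded graph} has $2N$ beads, labelled
as the tails and heads of $N$ numbered arrows, and $2s+2N$ other vertices.
\end{definition}

A beaded graph without nodes is a mixed diagram. An edge between two feet is a
chord, and a foot adjacent to a bead is the end of an arrow named by that bead.

Suppose that a foot is adjacent to a node, and that the half-edges of the node,
in cyclic order, are the one towards the foot, $p$ and $q$. To \emph{expand} at
this foot, delete it and the node, attach $p$ and $q$ to two consecutive new
feet in its place, and form the difference $pq-qp$ of the two orders. The next
lemma is \cite[Theorem~6]{BN} with beads added.

\begin{lemma}\label{extend}
The functional $f$ extends to beaded graphs so that its value is unchanged by
every expansion. The extension changes sign when the cyclic order at a node is
reversed. It also satisfies the IHX relation: for an edge joining two distinct
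nodes, the three ways of pairing the four adjacent half-edges give values whose
sum, with suitable signs, is zero.
\end{lemma}

\begin{proof}
We define $f$ by induction on the number $j$ of nodes. At the same time we
prove that it respects \eqref{sliding} for every chord $t$ and every further
foot $p$. For $j=0$ this is Lemma~\ref{slide}.

Let $j\ge1$. Some foot is adjacent to a node, and we define $f$ by expanding
there. Consider two such feet. If they are adjacent to different nodes, then
expanding at both shows that they give the same value. If they are adjacent to
the same node, let $p$ be its third half-edge. Either expansion creates a chord
$t$ between the positions of the two feet. The two results are $[t,p_1]$ and
$[p_2,t]$, in a suitable numbering, and these have the same value by
\eqref{sliding} for $j-1$ nodes.

Now we prove \eqref{sliding} for $j$ nodes. If a foot other than $p$ is
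adjacent to a node, expand there and use induction. Otherwise expand at $p$,
which becomes a commutator of two feet $q$ and $q'$. By induction, both
$q_1+q_2$ and $q'_1+q'_2$ commute with $t$. So does their commutator, which is
$[q,q']_1+[q,q']_2=p_1+p_2$.

For the last two assertions, expand along a shortest path from a foot to the
node or edge in question, until one of the adjacent half-edges leads directly
to a foot. Expanding the one or two nodes concerned then reduces the assertions
to the antisymmetry of the commutator and the Jacobi identity.
\end{proof}

Regard the line as part of the graph, so that feet also have degree three. A
\emph{link} is an edge joining a node to a different node or to a foot, or else
a segment of the line between consecutive feet. Contracting a link gives a
vertex of degree four, which can be resolved in three ways. One is the original
graph, and we call the other two the \emph{flips} at the link. For an edge from
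a foot to a node, the flips are the two terms of the expansion. For a segment
of the line, one flip interchanges the two feet, and the other replaces them by
one foot and one node.

By Lemma~\ref{extend}, if $f$ is nonzero on a beaded graph, then at every link
it is nonzero on at least one of the two flips. We now transfer this property
to cores.

\begin{definition}
A \emph{beading} of a core $J$ is obtained by joining the $2N$ beads to $2N$
new vertices placed on the edges of $J$ or on the line. The core is \emph{live}
if $f$ is nonzero on one of its beadings.
\end{definition}

Whether a core is live does not depend on the cyclic orders, and we ignore them
from now on.

\begin{lemma}\label{live}
Let $J$ be a live core.
\begin{enumerate}
\item[(a)] At every link of $J$, at least one of the two flips is live.
\item[(b)] If $J$ has no nodes, then $f$ is nonzero on some mixed diagram whose
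chord diagram is $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be a link or a chord of $J$, and let $u$ be an end of $e$. Take a
beading on which $f$ is nonzero, and suppose that some beads are attached to
$e$. The point of attachment nearest to $u$ is joined to $u$ by a link. The two
flips at that link are the beadings of $J$ in which this bead has moved past
$u$, in one of the two directions leading away from $e$. On one of them $f$ is
nonzero. In this way we can move all beads off $e$.

If $e$ is a link, it is now a link of the beading, and the flips there are
beadings of the flips of $J$. This proves (a). If $J$ has no nodes, the same
procedure moves every bead from the chords to the line, which proves (b).
\end{proof}

A \emph{cycle system} of a core is a sequence $C_0,C_1,\dots,C_r$, where $C_0$
is the line and $C_1,\dots,C_r$ are vertex-disjoint cycles of nodes. Loops and
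double edges count as cycles. Every vertex of $C_i$ has one half-edge that does
not belong to $C_i$, which we call its \emph{leg}. The system is \emph{full} if
there is no cycle among the remaining nodes.

\begin{theorem}\label{runs}
If $f\ne0$, then there is a core $J$ with a full cycle system such that every
core obtained from $J$ by permuting the legs along each $C_i$ is live.
\end{theorem}

\begin{proof}
Since $f\ne0$, some chord diagram is live. Define the \emph{type} of a cycle
system to be
\[
(|C_0|,|C_1|,\dots,|C_r|,\infty,\infty,\dots),
\]
where $|C_i|$ is the number of vertices on $C_i$. Among all live cores and all
their cycle systems, choose one of lexicographically least type. The system is
full, because appending a further cycle would lower the type.

Consider a link of $C_i$. One flip at this link interchanges two consecutive
legs. The other shortens $C_i$ by one vertex and leaves the rest of the system
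intact. The second flip has a system of smaller type, so it is not live. By
Lemma~\ref{live}(a) the first flip is live. It has a system of the same least
type, so the argument can be repeated. Interchanges of consecutive legs
generate all the required permutations.
\end{proof}

\section{Record sequences and enumeration}\label{records}

By Theorem~\ref{runs}, when a leg is attached to a cycle we need to record only
which cycle it is. Each $C_i$ is thus a single active site, however long it may
be.

\begin{definition}
A \emph{record sequence} is a sequence $x=(x_0,\dots,x_s)$ of nonnegative
integers with $x_0=0$ and $x_{i+1}\le1+\max(x_0,\dots,x_i)$ for $0\le i<s$.
\end{definition}

These are the familiar restricted growth functions, and their number is the
Bell number $B_{s+1}$. Replacing the maximum in this definition by the number
of ascents, or of weak ascents, gives ascent sequences and weak ascent
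sequences respectively. Every new maximum is an ascent, so record sequences
belong to both classes.

Let $J$ be a core with a full cycle system. Deleting the line and the edges of
$C_1,\dots,C_r$ leaves a forest whose leaves are the vertices of the system. A
tree with $k$ leaves has $2k-2$ vertices, and there are $2s$ vertices in all.
If we choose one leaf of each tree as its root, then exactly $s$ other leaves
remain.

\begin{definition}\label{code}
Give $C_0$ the label $0$ and start with $x=(0)$. Repeat the following steps
until every tree has been read.
\begin{enumerate}
\item[R1.] Take the least label whose member of the system meets an unread
tree. Choose such a tree, root it at a leaf on that member, and draw it in the
plane.
\item[R2.] Read its other leaves from left to right. For each leaf, append to
$x$ the label of the member of the system containing it. If that member has no
label yet, first give it the least unused one.
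\end{enumerate}
The resulting \emph{code} consists of the list of rooted plane trees, the list
of labels used in step R1, and the sequence $x$.
\end{definition}

Step R1 is possible as long as an unread tree remains, since $J$ together with
the line is connected. The labels used in that step are weakly increasing, and
$x$ is a record sequence of length $s+1$. The code specifies the forest and the
member of the system on which each leaf lies. It therefore determines $J$ up to
permuting the legs along each $C_i$.

\begin{example}
A chord diagram with the system $C_0$ has $s$ trees, each a single edge, and
all its labels are $0$. Thus all $(2s-1)!!$ chord diagrams share one code. For
another example, let $s=2$ and take two nodes joined by a double edge $C_1$,
each adjacent to a foot. There are two trees, their roots have labels $(0,0)$,
and $x=(0,1,1)$.
\end{example}

\begin{theorem}\label{span}
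There is a set $\Ss_s$ of at most $64^sB_{s+1}$ chord diagrams with $s$ chords
such that, for all $n\ge s$, the space $\A_n^s/\A_n^{s+1}$ is spanned by the
mixed diagrams whose chord diagram lies in $\Ss_s$.
\end{theorem}

\begin{proof}
We first count codes. The lists of rooted plane binary trees with a total of
$s$ leaves, not counting roots, are enumerated by the $s$th Catalan number,
which is at most $4^s$. For a list of $k\le s$ trees, the labels of the roots
form a weakly increasing sequence in $\{0,\dots,s\}$. This leaves at most
$\binom{s+k}{k}\le4^s$ choices. Hence there are at most $16^sB_{s+1}$ codes.

For each code, fix one core that produces it. Expand this core, in some fixed
way, until no nodes remain. It has at most $2s$ nodes, so this yields at most
$4^s$ chord diagrams. Let $\Ss_s$ be the set of all chord diagrams obtained.

Let $f$ be a nonzero functional on $\A_n^s/\A_n^{s+1}$, and let $J$ be as in
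Theorem~\ref{runs}. The core that we fixed for a code of $J$ differs from $J$
by permutations of legs, so it is live. Applying Lemma~\ref{live}(a) at each
expansion shows that some member of $\Ss_s$ is live. By Lemma~\ref{live}(b),
$f$ is nonzero on a mixed diagram with that chord diagram. No nonzero
functional vanishes on all the stated diagrams, so they span.
\end{proof}

Combining Theorem~\ref{span} with Lemma~\ref{sorting} and
Proposition~\ref{stirling}, and summing over $s$, gives the following bound.

\begin{corollary}\label{sum}
For every $n$,
\[
a_n\le\sum_{s=0}^n|\Ss_s|\,c(n+1,s+1)\le\sum_{s=0}^n64^sB_{s+1}\,c(n+1,s+1).
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound follows from Theorem~\ref{lower} and \eqref{kingcount}. For the
upper bound we use Dobi\'nski's formula and the generating polynomial of the
Stirling numbers:
\[
B_{s+1}=\frac1e\sum_{m\ge1}\frac{m^s}{(m-1)!},\qquad
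\sum_{s=0}^nc(n+1,s+1)\,z^s=\prod_{i=1}^n(z+i).
\]
Substituting these into Corollary~\ref{sum} gives
\[
a_n\le\frac{n!}{e}\sum_{m\ge1}\frac1{(m-1)!}\binom{n+64m}{n}.
\]
For $0<u<1$ we have $\binom{n+M}{n}u^M\le(1-u)^{-n-1}$, since the left side is
one term in the expansion of the right side. Hence
\[
a_n\le n!\,(1-u)^{-n-1}\,u^{-64}\exp\bigl(u^{-64}-1\bigr).
\]
With $u=n^{-1/65}$, the logarithm of the factor multiplying $n!$ is
$(2+o(1))\,n^{64/65}$.
\end{proof}

\begin{remark}\label{whynot}
The small size of $\Ss_s$ is essential to this argument. The number $c(n+1,s+1)/n!$ is
the $s$th elementary symmetric function of $1,\frac12,\dots,\frac1n$. Keeping
only the variables $1/i$ with $i>s$ shows that
\[
c(n+1,s+1)\ge\frac{n!}{s!}\Bigl(\log\frac{n+1}{s+1}-1\Bigr)^s
\]
whenever the bracket is positive. Suppose that $\Ss_s$ had about $s!/a^s$
elements for a constant $a$, as a set indexed by all ascent sequences would.
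Then, for small $\varepsilon>0$, the term $s=\lfloor\varepsilon n\rfloor$ of the
first sum in Corollary~\ref{sum} would exceed $n!$ by an exponential factor.
\end{remark}

\section{Concluding remarks}

The upper bound used no relation other than \eqref{6T}, while the invariants
$\nu_\sigma$ respect all Reidemeister moves. Theorem~\ref{main} therefore
covers the intermediate theories of~\cite{BHLR} as well.

\begin{proposition}
The bounds of Theorem~\ref{main} remain valid for long virtual knots if the
first Reidemeister move is dropped, or if only the braid-like second and third
moves are allowed, or both. The upper bound also holds for closed virtual
knots.
\end{proposition}

\begin{proof}
Allowing fewer moves can only add invariants, and their weight systems still
satisfy \eqref{6T} \cite{BHLR}. Every closed virtual knot is the closure of a
long one. Composition with the closure is thus injective on invariants, and it
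preserves their order.
\end{proof}

It is conjectured in~\cite{BHLR} that every weight system satisfying the
relations imposed by the Reidemeister moves comes from an invariant. The
dimension of the space of such weight systems lies between $v_n$ and $a_n$. For
long virtual knots, Theorem~\ref{main} therefore shows that the two dimensions
in the conjecture agree up to a factor $e^{o(n)}$. The conjecture itself is not
settled by our argument.

Two further questions are left open. First, we have not determined the
subexponential factor, and we made no attempt to optimise the exponent $64/65$.
If each $\Ss_s$ could be replaced by a set of size at most $K^s$, then the
first sum in Corollary~\ref{sum} would be $O(n^Kn!)$. Is $v_n/n!$ bounded by a
polynomial in $n$? Second, Lemma~\ref{homotopic} relies on the endpoints of a
long knot. We do not know whether closed virtual knots also have
$n!\,e^{o(n)}$ independent invariants of order $n$.

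\end{document}
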